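# Bethe roots as removable sites: a short proof of the nested Bethe ansatz for deformed orthogonal and symplectic spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerrard and Regelskis constructed eigenvectors of the transfer matrix of $U_q(\mathfrak{sp}_{2n})$ and $U_q(\mathfrak{so}_{2n})$ spin chains. We give a self-contained proof of their theorem in which no "unwanted terms" are computed. We add one site for each Bethe root, so that the Bethe eigenvalue becomes a vacuum eigenvalue. Residues of the transfer matrix remove these sites again, and the theorem follows because transfer matrices commute.

## 1. Known results and what is new

The nested algebraic Bethe ansatz is due to Kulish and Reshetikhin [KR] for $\mathfrak{gl}_n$. Reshetikhin [R] and de Vega–Karowski [DK] extended it to rational symplectic and orthogonal chains. Gerrard and Regelskis [GR, Theorem 4.9] treated the trigonometric chains of types $C_n$ and $D_n$.

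The proof in [GR] moves the transfer matrix through the creation operators and cancels the unwanted terms. It uses exchange relations at every level, symmetry of the Bethe vector in its roots, an inductive computation of nested vacuum weights, and the $\mathfrak{gl}_n$ ansatz [BR].

It also needs the $\mathfrak{gl}_n$ Bethe vector to be an eigenvector of a second transfer matrix. There [GR] discard the unwanted terms by appealing to simultaneous diagonalisation, which as written requires a nondegenerate spectrum. Burdík and Navrátil [BN] carry out this long computation in the rational case.

The most recent proof I know, by Liashyk, Pakuliak and Ragoucy [LPR], covers rational models of all classical types. It constructs the vectors in the Yangian double, computes the action of the monodromy entries as sums over partitions, and again cancels unwanted terms.

**What is new** is the proof. Its core is Lemma 1, which takes a few lines and applies to every nesting level and to both nested transfer matrices. Lemma 2 constructs a single site, independently of the chain and of the number of roots. Lemma 3 identifies the resulting vector with that of [GR]. We need no unwanted terms, no symmetry of Bethe vectors and no prior $\mathfrak{gl}_n$ result. The only quoted fact is the Yang–Baxter equation.

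The proof works for every representation with a vacuum and rational monodromy matrix, and for every $q$ that is not a root of unity. Roots of the same colour may have ratio $q^{\pm2}$.

**Borrowed ideas.** Extra sites at the Bethe roots were used for the Gaudin model by Feigin, Frenkel and Reshetikhin [FFR]. Our site is modelled on a dual parabolic Verma module; see [FKT] for related rational Lax matrices. Its generators are Gauss coordinates [DF], whose block form was applied to nesting by Gerrard [G]. The relations of Levi chains below occur in [GR, BN]. The case $k=n$ of Step 2 in Lemma 2 reproves an identity of [GR].

## 2. The theorem

### The R-matrix

Let $\theta=-1$ for $\mathfrak{sp}_{2n}$ ($n\ge1$) and $\theta=1$ for $\mathfrak{so}_{2n}$ ($n\ge2$). Let $q\in\mathbb C^\times$ not be a root of unity. Put
$$\kappa=n-\theta,\quad h=q-q^{-1},\quad g(v,u)=\frac{hv}{u-v},\quad \phi_s(v,u)=\frac{q^su-q^{-s}v}{u-v}.$$

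Write $V=\mathbb C^{2n}=V_+\oplus V_-$, where $V_+$ is spanned by $e_1,\dots,e_n$ and $V_-$ by the other basis vectors. Put $\bar i=2n+1-i$. The vector $e_i$ has weight $\varepsilon_i$, where $\varepsilon_1,\dots,\varepsilon_n$ are orthonormal and $\varepsilon_{\bar i}=-\varepsilon_i$. The simple roots are $\alpha_k=\varepsilon_k-\varepsilon_{k+1}$ for $k<n$, and $\alpha_n=2\varepsilon_n$ (symplectic) or $\alpha_n=\varepsilon_{n-1}+\varepsilon_n$ (orthogonal).

For $i\le n$ put $\theta_i=\theta$, $\theta_{\bar i}=1$ and $\nu_i=-\nu_{\bar i}=i-n+(\theta-1)/2$. The R-matrix of [GR] is
$$\begin{aligned}R(v,u)=\sum_{i,j}\Big[\,&q^{(\varepsilon_i,\varepsilon_j)}e_{ii}\otimes e_{jj}+\big(g(v,u)+h\delta_{i<j}\big)\,e_{ij}\otimes e_{ji}\\&-\big(g(v,q^{2\kappa}u)+h\delta_{i<j}\big)\,\theta_i\theta_jq^{\nu_i-\nu_j}e_{ij}\otimes e_{\bar i\bar j}\Big].\end{aligned}\tag{1}$$
By Jimbo [J], it satisfies
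$$R_{12}(v,w)R_{13}(v,u)R_{23}(w,u)=R_{23}(w,u)R_{13}(v,u)R_{12}(v,w).$$

By inspection, $R$ preserves weights, depends only on $v/u$, and has the following property.

> **(∗)** At $v=0$ (respectively $v=\infty$), $R$ is upper (respectively lower) triangular in the first factor, with $i$-th diagonal entry $\sum_jq^{\pm(\varepsilon_i,\varepsilon_j)}e_{jj}$.

So $R$ and its diagonal blocks are invertible for generic $v/u$. Let $K(v,u)$ be its diagonal block on $V_-\otimes V_+$.

### Chains

A *chain* is a vector space $L$ with a $2n\times2n$ matrix
$$T(v)=(t_{ij}(v))=\begin{pmatrix}A(v)&B(v)\\C(v)&D(v)\end{pmatrix}$$
over $\operatorname{End}(L)\otimes\mathbb C(v)$ such that
$$R_{12}(v,w)T_1(v)T_2(w)=T_2(w)T_1(v)R_{12}(v,w).\tag{2}$$
Let $L^0$ be the common kernel of the entries of $C(v)$.

A *vacuum* with weights $\lambda_i(v)$ is a vector $\eta$ with $t_{ij}(v)\eta=\delta_{ij}\lambda_i(v)\eta$ for $i\ge j$. Chains are tensored by multiplying their matrices. A tensor product of vacua is a vacuum, and the weights multiply.

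### The Bethe vector

Choose Bethe roots $u^{(k)}_1,\dots,u^{(k)}_{m_k}$ of each colour $k=1,\dots,n$. For a fixed $k$, abbreviate $m=m_k$ and $u_j=u^{(k)}_j$. Put
$$U=V_+\ \text{ if }k<n,\qquad U=V\ \text{ if }k=n.$$
Write $U=U_0\oplus U_1$, where $U_0$ is spanned by $e_1,\dots,e_k$ and $U_1$ by the other basis vectors of $U$. Let $\xi_k=e_{k+1,k}$, except that $\xi_n=e_{n+1,n-1}-e_{n+2,n}$ in the orthogonal case.

Let $W_k=\operatorname{Hom}(U_0,U_1)^{\otimes m}\subset\operatorname{End}(U^{\otimes m})$. For $X\in W_k$ and $x\in L$, the creation operator is
$$\beta_k[T](X\otimes x)=\operatorname{tr}_{1\dots m}\big(T_1(u_1)\cdots T_m(u_m)X\big)\,x.$$
Define a matrix $G_k(v)$ of operators on $W_k$ by
$$\begin{aligned}G_k(v)X&=R_{am}(v,u_m)\cdots R_{a1}(v,u_1)\,X\qquad(k<n),\\G_n(v)X&=K_{ma}(u_m,v)^{-1}\cdots K_{1a}(u_1,v)^{-1}\,X\,R_{1a}(u_1,v)\cdots R_{ma}(u_m,v).\end{aligned}\tag{3}$$
The auxiliary space $a$ is $U_1$ in the first line and $U_0=V_+$ in the second.

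For an operator-valued matrix $A(v)$ and a vector $x$, put $\Phi_n[A,x]=x$ and
$$\Phi_k[A,x]=\beta_k[A]\ \Phi_{k+1}\big[AG_k,\ x\otimes\xi_k^{\otimes m_k}\big]\qquad(k<n).\tag{4}$$
Here $AG_k$ is the product of $G_k$ with the corner of $A$ indexed by $k+1,\dots,n$. Since $G_k$ multiplies on the left, only tensors $e_{j_1k}\otimes\dots\otimes e_{j_mk}$ occur. On these, $\beta_k[A]$ is the usual product $A_{kj_1}(u_1)\cdots A_{kj_m}(u_m)$. Thus $\Phi_k[A,x]$ is a fixed noncommutative polynomial in values of the $A_{ij}$ with $k\le i,j\le n$, applied to $x$.

The *Bethe vector* of a chain with vacuum $\eta$ is
$$\Phi=\beta_n[T]\ \Phi_1\big[G_n\,A|_{L^0},\ \xi_n^{\otimes m_n}\otimes\eta\big].\tag{5}$$

The roots are *admissible* if they are nonzero and pairwise distinct, and no matrix in (5) is evaluated at a pole. That is, $T$ is regular at the roots of colour $n$, while $A|_{L^0}$ and $G_n$ are regular at the other roots.

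### The eigenvalue

Let $p_{ki}=q^{2\kappa-2k}$ if $k<n<i$, and $p_{ki}=1$ otherwise. Put
$$\mu_{ki}(v,u)=\phi_{-(\alpha_k,\varepsilon_i)}(v,p_{ki}u),\qquad \Lambda_i(v)=\lambda_i(v)\prod_{k,j}\mu_{ki}(v,u^{(k)}_j),$$
$$\Lambda^+=\sum_{i\le n}\Lambda_i,\qquad\Lambda^-=\sum_{i>n}\Lambda_i,\qquad\Lambda=\Lambda^++\Lambda^-.$$

**Theorem.** *Let $L$ be a chain with a vacuum, and let the roots be admissible. Suppose that, for all $j$,*
$$\operatorname*{Res}_{v=u^{(k)}_j}\Lambda^+(v)=0\quad(1\le k<n),\qquad\operatorname*{Res}_{v=u^{(n)}_j}\Lambda(v)=0.$$
*Then $\operatorname{tr}T(v)\,\Phi=\Lambda(v)\,\Phi$.*

As in [GR], no claim is made that $\Phi\neq0$. Below, an "eigenvector" is allowed to be zero.

### Comparison with [GR]

The spin chains of [GR], with any inhomogeneities and fusion levels, are chains with a vacuum. Admissibility is implicit there: the vector must be defined, and the residues must give one equation for each root. Their level $0$ is our colour $n$. Their $\Lambda^{(1)}$ and $\widetilde\Lambda^{(1)}$ equal $\Lambda^+$ and $\Lambda^-$ term by term.

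To compare the vectors, identify their $e_i\otimes e_j\in V_{\tilde a^0}\otimes V_{a^0}$ with $q^je_{n+i,\,n+1-j}$. Their $\xi^{-\theta}$ becomes a multiple of $\xi_n$. Their matrix $K^{(1,1)}(v,w)$ has two descriptions.

- It is obtained from $R_{21}(w,v)|_{V_+\otimes V_+}$ by applying $e_{pr}\mapsto q^{r-p}e_{n+1-r,\,n+1-p}$ in the second factor. So $K^{(1,1)}_{aa^0}(v,u)$ becomes right multiplication by $R_{1a}(u,v)$.
- It is the diagonal block of $R(v,q^{-2\kappa}w)$ on $V_+\otimes V_-$. By (10) below and $g(v,w)+g(w,v)=-h$, the matrix $K^{(1,1)}_{a\tilde a^0}(v,q^{2\theta}u)$ becomes left multiplication by $K_{1a}(u,v)^{-1}$.

So (5) is their vector up to a power of $q$, and the Theorem contains [GR, Theorem 4.9], once two misprints in the arXiv text are corrected.

1. The R-matrices in their $A^{(k)}$, $k\ge2$, must be multiplied in decreasing order, as in (3) and in their own trace formula.
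2. The factor $q^{-j}$ in their operator $\beta$ must be $q^{j}$, to agree with their $K^{(1,1)}$.

The second correction is necessary. Take $\mathfrak{sp}_4$, $q=2$, two vector sites with inhomogeneity $1$, and the solution $u^{(1)}=2$, $u^{(2)}=-8$. Then (5) is proportional to $e_1\otimes e_3-e_3\otimes e_1$. The printed formula gives a multiple of $4\,e_1\otimes e_3-3\,e_3\otimes e_1$. This is not an eigenvector of the flip, which is the leading coefficient of $\operatorname{tr}T(v)$ at $v=1$ up to a scalar.

## 3. Removing sites

Let $R^\circ(v,w)$ be the block-diagonal matrix equal to $R(v,w)$ on $V_+\otimes V_+$ and $V_-\otimes V_-$, to $K_{12}(v,w)$ on $V_-\otimes V_+$, and to $K_{21}(w,v)^{-1}$ on $V_+\otimes V_-$. A *Levi chain* is defined like a chain, but with $T=A\oplus D$ and with $R^\circ$ in (2).

If $L$ is a chain, then $L^0$ is a Levi chain. Indeed, on $L^0$ three blocks of (2) read
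$$K\,C_1A_2=0,\qquad C_2D_1K=0,\qquad K\,D_1A_2=A_2D_1K.$$
The first two show that $A$ and $D$ preserve $L^0$. The third gives both mixed relations. The $AA$ and $DD$ relations are blocks of (2).

The *transfer matrices* are $\operatorname{tr}T(v)$ for a chain, and both $\operatorname{tr}A(v)$ and $\operatorname{tr}D(v)$ for a Levi chain. They commute: multiply (2) by the inverse R-matrix and take traces.

**Convention.** Until the end of Section 5, fix a colour $k$. If $k<n$, "chain" means Levi chain and $R$ means $R^\circ$. Write $T_U$ for the block of $T$ on $U$, so $\operatorname{tr}T_U(v)$ is always a transfer matrix.

Let $L,N^1,\dots,N^m$ be chains with the following properties.

- Each $N^j$ contains a nonzero vector $1$ on which $T(v)$ acts as the identity matrix.
- On all of these chains except $N^j$, the matrix $T_U(v)$ is regular at $u_j$.

Let $\widehat L$ be their tensor product, in any order. Let $J_j\subset\widehat L$ be the subchain in which $N^j$ is replaced by $\mathbb C1$. Then $\bigcap_jJ_j=L$ as a chain. Put
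$$L'=\widehat L\Big/\sum_jJ_j,\qquad H_j=\operatorname*{Res}_{v=u_j}\operatorname{tr}T_U(v)\in\operatorname{End}\widehat L,\qquad H=H_1\cdots H_m.$$

**Lemma 1.** *The operator $H$ factors through $L'$. Let $\psi\in L'$ be an eigenvector of the transfer matrices, and suppose its eigenvalue for $\operatorname{tr}T_U(v)$ has zero residue at every $u_j$. Then $H\psi$ lies in $L$ and is an eigenvector with the same eigenvalues.*

*Proof.* On $J_j$ there is no pole at $u_j$, so $H_jJ_j=0$. The $H_j$ commute with each other and with the transfer matrices. Hence $H$ induces a map $L'\to\widehat L$ that commutes with the transfer matrices.

Lift $\psi$ to $\hat\psi\in\widehat L$. The residue condition says that $H_j\hat\psi\in\sum_iJ_i$. The operator $\prod_{i\ne j}H_i$ kills $J_i$ for $i\ne j$ and preserves $J_j$. So $H\hat\psi\in J_j$ for every $j$. ∎

## 4. The site

Put $\deg e_i=0$ for $i\le k$, $\deg e_i=1$ for $k<i\le n$, and $\deg e_{\bar i}=1-\deg e_i$. The degree is an affine function of the weight, so $R$ preserves total degree. Write $T^{00},T^{01},T^{10},T^{11}$ for the blocks of $T_U$ with respect to $U_0\oplus U_1$. Put $d=(\alpha_k,\alpha_k)/2$.

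**Lemma 2.** *For each $u\ne0$ there is a graded chain $N(u)=N_0\oplus N_1\oplus\cdots$ with a vector $\omega\in N_1$ such that:*

**(a)** *$t_{ij}(v)$ has degree $\deg e_j-\deg e_i$. Moreover $N_0=\mathbb C1$ and $t_{ij}(v)1=\delta_{ij}1$.*

**(b)** *The only pole of $T_U(v)$ is a simple pole at $u$.*

**(c)** *The image of $\omega$ in $N(u)/N_0$ is a vacuum with weights $\mu_{ki}(v,u)$.*

**(d)** *As matrices with entries in $N(u)$,*
$$T^{10}(v)\,\omega=g(v,u)\,\xi_k\,1,\qquad T^{11}(v)\,\xi_k\,\omega=\phi_d(v,u)\,\xi_k\,\omega,\qquad\xi_k\,T^{00}(v)\,\omega=\phi_{-d}(v,u)\,\xi_k\,\omega.$$

*Proof.* **Step 1: construction.** The space $U$, labelled $0$, is a chain with matrix $R_{a0}(v,u)$. For $k=n$ this is the Yang–Baxter equation. For $k<n$ it follows by passing to $V_+\subset V^0$.

A *slot* $a$ is a copy of $V$ with its own variable $v_a$. Take blocks with respect to $U_0\oplus U_1$ in space $0$:
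$$R_{a0}(v_a,u)=\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{pmatrix},\qquad R_{10}(v_1,u)\cdots R_{r0}(v_r,u)=\begin{pmatrix}\mathcal A&\mathcal B\\\mathcal C&\mathcal D\end{pmatrix}.$$
In slot $a$, the block $\mathsf b$ raises the degree, $\mathsf c$ lowers it, and $\mathsf a,\mathsf d$ preserve it. By (∗), $\mathcal A$ is generically invertible. Put
$$Z[1,\dots,r]=\mathcal A^{-1}\mathcal B.$$

Regard each entry $z_{ij}$ of $Z$ in space $0$ as a sequence, indexed by $r\ge0$, of rational functions with values in $\operatorname{End}(V^{\otimes r})$. Let $N=N(u)$ be the unital $\mathbb C$-algebra generated by these sequences under termwise multiplication.

The generator $z_{ij}$ shifts weights by $\varepsilon_j-\varepsilon_i$ and total degree by $1$. So $N$ is graded by weight and by degree, $N_0=\mathbb C1$, and the $z_{ij}$ span $N_1$. Relation (2) for the chain $U$ passes to blocks, inverses and products. Thus every $f\in N$ satisfies
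$$R_{ab}(v_a,v_b)\,f[\dots,a,b,\dots]=f[\dots,b,a,\dots]\,R_{ab}(v_a,v_b).\tag{6}$$

Add a slot on the right, and abbreviate $Z=Z[1,\dots,r]$. A slot cannot be lowered twice, so
$$Z[1,\dots,r,a]=(\mathsf a+Z\mathsf c)^{-1}(\mathsf b+Z\mathsf d)=(1-\mathsf a^{-1}Z\mathsf c)\,\mathsf a^{-1}(\mathsf b+Z\mathsf d).\tag{7}$$
This is a polynomial in the entries of $Z$, with coefficients independent of $r$. We may therefore define $t_{ij}(v)f\in N\otimes\mathbb C(v)$ by
$$f[1,\dots,r,a]=\sum_{i,j}\big(t_{ij}(v_a)f\big)[1,\dots,r]\otimes e_{ij}.$$
Relation (6) in the last two slots is then (2). The operator $t_{ij}$ shifts weights by $\varepsilon_j-\varepsilon_i$, and (a) holds. For $k<n$ the matrix $T$ is block diagonal on $V_+\oplus V_-$, because $R_{a0}$ is.

Adding a slot on the left gives
$$Z[a,1,\dots,r]=(\mathcal A+Z[a]\,\mathcal C)^{-1}(\mathcal B+Z[a]\,\mathcal D).$$
Here only $Z[a]$ acts on slot $a$, and it raises that slot. So every product containing $Z[a]$ twice vanishes. Hence, for $f\in N$,
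$$f[a,1,\dots,r]=1\otimes f[1,\dots,r]+\sum_{i,j}z_{ij}[a]\otimes Y_{ij},\tag{8}$$
with $Y_{ij}$ independent of $v_a$.

**Step 2: one slot.** We compute $Z[a]=\mathsf a^{-1}\mathsf b$. Write $v=v_a$, $g=g(v,u)$ and $g_l=g(v,q^{2\kappa-2l}u)$. For $i\le n$ put
$$y_i=e_{\bar i}\otimes e_i,\qquad y_i'=qy_i+h\sum_{i<l\le n}q^{l-i}y_l,\qquad s_i=\sum_{l\le i}q^{-l}y_l,\qquad s_i'=\sum_{l\le i}q^ly_l.$$
By (1), the matrix $K=K(v,u)$ fixes $e_{\bar i}\otimes e_l$ for $i\neq l$, and
$$Ky_i=q^{-1}y_i-h\sum_{i<l\le n}q^{i-l}y_l-q^ig_0s_n.$$
On $V_-\otimes U_0$, the matrix $\mathsf a$ is the corresponding diagonal block of $K$. Since $hq^{2l}=q^{2l+1}-q^{2l-1}$, the sums telescope to give
$$Ky_i'=y_i-q^{2n+1-i}g_0s_n,\qquad g_k\,\mathsf a\,s_k'=q^{2k+1}g_0s_k.\tag{9}$$
Taking $k=n$ in the second identity, we obtain
$$K^{-1}y_i=y_i'+q^{-i}g_ns_n'.\tag{10}$$

*Case $k<n$.* For $i>k$ we have $\mathsf by_i=-q^ig_0s_k$. By (1) and (9), the only nonzero values of $Z[a]$ on basis vectors are
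$$e_i\otimes e_j\mapsto g\,e_j\otimes e_i\quad(i\le k<j\le n),\qquad y_i\mapsto-q^{i-2k-1}g_ks_k'\quad(i>k).$$
So $z_{ij}[a]$ equals $g\,e_{ji}$ on $V_+$, and equals $g_k$ times a constant matrix on $V_-$.

*Case $k=n$.* For distinct $l,i\le n$, the operator $Z[a]$ sends $e_l\otimes e_{\bar i}$ to $g\,e_{\bar i}\otimes e_l$. Also
$$\mathsf b(e_i\otimes e_{\bar i})=gy_i-\theta q^{2n+1-\theta-i}g_0s_n.$$
By (9), (10) and the identity $g_n(g-\theta q^{-\theta})=-\theta q^\theta g$, we get
$$Z[a](e_i\otimes e_{\bar i})=g\,(y_i'-\theta q^{\theta-i}s_n').$$
In entries, for $l<i\le n$ in the first two formulas and any $i\le n$ in the third,
$$\begin{gathered}z_{l\bar i}[a]=g\,(e_{\bar il}-\theta q^{l-i+\theta}e_{\bar li}),\qquad z_{i\bar l}[a]=-\theta q^{i-l-\theta}z_{l\bar i}[a],\\ z_{i\bar i}[a]=g\,(q-\theta q^\theta)\,e_{\bar ii}.\end{gathered}\tag{11}$$

**Step 3: poles.** By (6), $f[1,\dots,r,a]$ is conjugate to $f[a,1,\dots,r]$ by a product of the matrices $R_{aj}(v,v_j)$. For generic $v_j$, these are regular and invertible at any fixed $v\in\mathbb C\cup\{\infty\}$. For $k<n$ they also preserve $V_\pm$ in slot $a$. By (8) and Step 2, $t_{ij}(v)$ therefore has at most a simple pole at $p_{ki}u$, and no other pole, even at infinity. So $N$ is a chain, and (b) holds.

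**Step 4: the map $f\mapsto f[a]$ is injective on $N_1$.** For $k<n$ this is clear, since the $z_{ij}[a]$ are linearly independent.

Let $k=n$ and $0\ne f\in N_1$. Take $r$ minimal with $f[1,\dots,r]\ne0$. By (8), this operator *raises* its first slot: its only nonzero block in that slot maps $V_+$ to $V_-$.

Suppose it raises the slot in some position, and apply (6) to that position and the next. Block row $V_-\otimes V_+$ of (6) says that $K$ annihilates that row of $f[\dots,a,b,\dots]$. Block column $V_-\otimes V_+$ says that the corresponding column of $f[\dots,b,a,\dots]$, multiplied by $K$, is zero. Since $K$ is invertible, the next slot is raised too. So all $r$ slots are raised, and $r=\deg f=1$.

**Step 5: the vacuum.** By Steps 2 and 4, the weights of $N_1$ are negative roots, each of multiplicity one. Here we use that $q-\theta q^\theta=0$ in the orthogonal case. There is also a vector $\omega\in N_1$ of weight $-\alpha_k$ with $\omega[a]=g\,\xi_k$ on $U$. This gives the first identity in (d).

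Let $i>j$. If $i>n\ge j$, then $t_{ij}\omega\in N_0$, by degree when $k=n$ and trivially when $k<n$. Otherwise $t_{ij}\omega$ has degree at most one, and its weight is $-\alpha_k$ plus a positive root. This is not a negative root, because $\alpha_k$ is simple. So again $t_{ij}\omega\in N_0$.

By multiplicity one, $t_{ii}(v)\omega=\mu(v)\omega$ for a scalar function $\mu$. Taking diagonal entries in (7) and using (∗) gives
$$\mu(0)=q^{-(\alpha_k,\varepsilon_i)},\qquad\mu(\infty)=q^{(\alpha_k,\varepsilon_i)}.$$
By Step 3, these two values determine $\mu$. Hence $\mu(v)=\mu_{ki}(v,u)$, which proves (c).

If $\xi_k=e_{k+1,k}$, the last two identities in (d) involve only the first column of $T^{11}$ and the last row of $T^{00}$. They therefore follow from (c). In the orthogonal case with $k=n$, they also involve $t_{n+1,n+2}\,\omega$ and $t_{n-1,n}\,\omega$. These vanish, because their weight $-2\varepsilon_{n-1}$ is not a root. ∎

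## 5. The residues are the creation operators

Let $\mathcal N$ be the tensor product of $N(u_1),\dots,N(u_m)$. Order the factors so that $N(q^{2d}u)$ never stands to the right of $N(u)$. This is possible because $q$ is not a root of unity. Let $\mathcal M$ be the corresponding product of the quotients $N(u_j)/N_0$, and let $\pi:\mathcal N\to\mathbb C$ be the projection to degree zero.

In this section all auxiliary spaces are copies of $U$. For $f\in\mathcal N$ define
$$\rho(f)=\operatorname*{Res}_{w_1=u_1}\cdots\operatorname*{Res}_{w_m=u_m}\ \pi\,T_1(w_1)\cdots T_m(w_m)f\ \in\ \operatorname{End}(U^{\otimes m}).$$

If the factor of $f$ in $N(u_j)$ is $1$, there is no pole at $u_j$, and $\rho(f)=0$. So $\rho$ factors through $\mathcal M$, and in particular vanishes in degrees below $m$. By Lemma 2(a), $\rho(f)$ raises the degree in $U^{\otimes m}$ by $\deg f$. Hence $\rho$ vanishes outside degree $m$ and takes values in $W_k$.

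**Lemma 3.**

**(a)** *In the setting of Lemma 1, with $\widehat L=L\otimes\mathcal N$ or $\mathcal N\otimes L$, we have $\pi H=\beta_k[T^L]\,\rho$.*

**(b)** *$\rho(\omega^{\otimes m})=c\,\xi_k^{\otimes m}$ with $c\ne0$.*

**(c)** *If $k<n$, then $\rho\,T^{11}(v)=G_k(v)\,\rho$. If $k=n$, then $\rho\,T^{00}(v)=G_n(v)\,\rho$.*

*Proof.* (a) The operator $H$ is the iterated residue of $\operatorname{tr}(T_1\cdots T_m)$ on $\widehat L$. The matrix under the trace is the product of the corresponding matrices for $L$ and $\mathcal N$. The first is regular at the $u_j$, and the second has simple poles. This gives (a), in either order by cyclicity of the trace.

(b) Apply $T_m(w_m)$ to $\omega^{\otimes m}$ first. Only its block $T^{10}$ contributes, and this leaves total degree $m-1$. A term survives the other residues only if the sites $N(u_j)$, $j<m$, all keep positive degree. They must therefore stay in degree one, while $N(u_m)$ drops to degree zero.

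The surviving term has $T^{10}$ at $N(u_m)$, with $T^{11}$ at every site to its left and $T^{00}$ at every site to its right. By Lemma 2(d), its residue replaces the vector $\omega$ in $N(u_m)$ by $1$ and contributes the matrix
$$-hu_m\prod_{j\text{ left}}\phi_d(u_m,u_j)\prod_{j\text{ right}}\phi_{-d}(u_m,u_j)\cdot\xi_k.$$
The scalar is nonzero by our choice of order. Now use induction on $m$.

(c) Let $f$ have degree $m$, and put $X=\rho(f)$. Write $\mathbf T=T_1(w_1)\cdots T_m(w_m)$. Taking blocks in a further auxiliary space $a$, we have
$$\operatorname{Res}\,\pi\,T_a(v)\mathbf Tf=\begin{pmatrix}X&0\\ *&X\end{pmatrix},\qquad\operatorname{Res}\,\pi\,\mathbf T\,T_a(v)f=\begin{pmatrix}\rho(T^{00}f)&0\\0&\rho(T^{11}f)\end{pmatrix}.$$
The first identity holds because $\pi t_{ij}=\delta_{ij}\pi$ whenever $\deg e_i\le\deg e_j$. The second holds because $\rho$ vanishes outside degree $m$.

For $k<n$, relation (2) gives $S\,T_a\mathbf T=\mathbf T\,T_aS$ with $S=R_{am}\cdots R_{a1}$. Taking residues and the block $11$, we get
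$$S^{11}X=\rho(T^{11}f)\,S^{11}.$$
The block $S^{11}$ equals $S$ on $U_1^{\otimes m}$ and the identity on $U_0^{\otimes m}$. This is the first line of (3).

For $k=n$, use $S\,\mathbf T\,T_a=T_a\mathbf TS$ with $S=R_{1a}\cdots R_{ma}$. The block $00$ gives
$$S^{00}\rho(T^{00}f)=XS^{00}.$$
The block $S^{00}$ equals $S$ on $U_0^{\otimes m}$ and $K_{1a}\cdots K_{ma}$ on $U_1^{\otimes m}$. This is the second line of (3). ∎

## 6. Proof of the Theorem

**Add the sites.** Write $\mathcal M_k$ for the space $\mathcal M$ of colour $k$. Inside the chain $\mathcal M_n\otimes L$, let $E_1$ be the tensor product of $L^0$ with the degree-one parts of the new sites. It is killed by $C$ and preserved by $A$ and $D$, so it is a Levi chain. Define further Levi chains, with vacua, by
$$E_{k+1}=E_k\otimes\mathcal M_k,\qquad\eta_1=\omega^{\otimes m_n}\otimes\eta,\qquad\eta_{k+1}=\eta_k\otimes\omega^{\otimes m_k}\qquad(1\le k<n).$$

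Let $A^{(k)}$ be the $A$-matrix of $E_k$. By admissibility and Lemma 2(b), it is regular at the roots of colours $k,\dots,n-1$. Put
$$\psi_k=\Phi_k[A^{(k)},\eta_k]\in E_k.$$
By Lemma 2(c), $\psi_n=\eta_n$ is a vacuum with weights $\Lambda_i$. So it is an eigenvector of $\operatorname{tr}A$ and $\operatorname{tr}D$, with eigenvalues $\Lambda^+$ and $\Lambda^-$.

**Remove the colours $k=n-1,\dots,1$.** Suppose $\psi_{k+1}$ is an eigenvector with eigenvalues $\Lambda^\pm$. Since $\Lambda^+$ has zero residue at the roots of colour $k$, Lemma 1 shows that $H\psi_{k+1}$ lies in $E_k$ and has the same eigenvalues.

We identify this vector. The block $11$ of $A^{(k+1)}$ is
$$(A^{(k)})^{11}\,T^{11}+(A^{(k)})^{10}\,T^{01},$$
where $T$ acts on $\mathcal M_k$. The second term has image in degrees above $m_k$, so $\rho$ kills it. By Lemma 3(c), $\rho$ therefore intertwines this block with $A^{(k)}G_k$. Since $\Phi_{k+1}$ is a polynomial in the entries of this block, Lemma 3(a,b) and (4) give
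$$H\psi_{k+1}=\beta_k[A^{(k)}]\,\rho\,\psi_{k+1}=c\,\beta_k[A^{(k)}]\,\Phi_{k+1}\big[A^{(k)}G_k,\ \eta_k\otimes\xi_k^{\otimes m_k}\big]=c\,\psi_k.$$
As $c\neq0$, the vector $\psi_k$ is an eigenvector with eigenvalues $\Lambda^\pm$.

**Remove the colour $n$.** We now know that $\psi_1\in\mathcal M_n\otimes L$ is an eigenvector of $\operatorname{tr}T=\operatorname{tr}A+\operatorname{tr}D$ with eigenvalue $\Lambda$. This eigenvalue has zero residue at the roots of colour $n$. By Lemma 1, $H\psi_1$ lies in $L$ and has eigenvalue $\Lambda$.

On $E_1$ we have $A^{(1)}=T^{00}A|_{L^0}$, where $T^{00}$ acts on $\mathcal M_n$. By Lemma 3(c), $\rho$ intertwines this matrix with $G_nA|_{L^0}$. As before, Lemma 3(a,b) and (5) give $H\psi_1=c\,\Phi$ with $c\ne0$. Hence
$$\operatorname{tr}T(v)\,\Phi=\Lambda(v)\,\Phi.\qquad∎$$
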